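\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\ten}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{{\mathcal M}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\tr}{\operatorname{tr}}
\allowdisplaybreaks

\begin{document}

\title[Embedding and projection constant of OH]
{A short proof of the embedding of OH and of the estimate for its
projection constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Junge's theorem that the operator space $OH$
embeds into the predual of a von Neumann algebra with QWEP. The embedding
is obtained from the variables $t^{-3/4}c_it^{-3/4}$, where the $c_i$ are
ordinary circular variables, and it is completely isometric. We also give
short proofs of the logarithmic `little Grothendieck inequality' and of
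the estimate
\[ \frac1{25}\sqrt{\frac{n}{1+\ln n}}\ \le\ \inf_P\|P\|_{cb}\ \le\
   5\sqrt{\frac{n}{1+\ln n}} \]
for projections $P:B(\ell_2)\to OH_n$. The upper bound uses no
probability. It comes from averaging about $\ln n$ projections supplied by
Wittstock's extension theorem.
\end{abstract}
\maketitle

{\bf Plan:}
\begin{enumerate}
\item[0.] Introduction and Notation.
\item[1.] Preliminaries.
\item[2.] A change of density for the operator space $OH$.
\item[3.] Weighted circular variables and the embedding of $OH$.
\item[4.] The logarithmic `little Grothendieck inequality'.
\item[5.] Averages of projections onto $OH_n$.
\end{enumerate}

\setcounter{section}{-1}
\section{Introduction and Notation}

There are two classical ways to find a Hilbert space inside $L_1$. With
Rademacher variables one has to prove Khintchine's inequality, and the
result is an isomorphism. With gaussian variables there is nothing to
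estimate: all normalized linear combinations have the same distribution,
and the result is an isometry. In this paper we show that the second way
is available for Pisier's operator Hilbert space $OH$.

Junge \cite{J} proved that $OH$ is completely isomorphic to a subspace of
the predual of a von Neumann algebra with QWEP. He deduced that the
projection constant of $OH_n$ has order $\sqrt{n/(1+\ln n)}$, matching a
lower bound of Pisier/Shlyakhtenko \cite{PS}. Further proofs of the
embedding were found by Pisier \cite{Pcb}, Xu \cite{X}, Junge \cite{JA}
and Haagerup/Musat \cite{HM}, who obtained the constant $\sqrt2$. These
proofs follow the first way. They represent $OH$ as a subspace of a
quotient of $R\oplus C$, and then embed such quotients by a Khintchine
type inequality in a non-tracial probability space. Whether a completely
isometric embedding exists is left open in \cite{J,Pcb,HM}, and we know of
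no later answer. The calculation of the projection constant was simplified
by Junge/Xu \cite{JX}, using weighted quotients of $R\oplus C$, completely
$1$-summing maps and Orlicz spaces.

Our proof needs neither quotients of $R\oplus C$, nor a noncommutative
Khintchine inequality, nor modular theory. To state the results, we fix
some notation. The space $OH$ has an orthonormal basis $(T_i)$ such that
\[ \Big\|\sum_{i=1}^n z_i\ten T_i\Big\|\ =\ \|z\|_{oh}\ :=\
   \Big\|\sum_{i=1}^n z_i\ten\bar z_i\Big\|_{min}^{1/2} \]
for every tuple $z=(z_1,\dots,z_n)$ of operators, and $OH_n$ is the span
of $T_1,\dots,T_n$. For a tuple $a$ of $m\times m$ matrices the dual norm
is
\[ \|a\|_*\ =\ \sup\Big\{\Big|\sum_i\tr(a_iz_i)\Big|\ :\
   z_i\in M_m,\ \|z\|_{oh}\le1\Big\}. \]
Let $(\M,\tau)$ be the tracial probability space generated by a $*$-free
family $t,c_1,c_2,\dots$, where $t$ is selfadjoint and uniformly
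distributed on $[0,1]$, and the $c_i$ are circular with
$\tau(c_i^*c_i)=1$. On $M_m\ten\M$ we use the trace $\tr\ten\tau$, with
$\tr$ unnormalized. For a compact interval $I\subset(0,1]$ and $0<\eps<1$
we put
\[ d_I=t^{-3/4}1_I(t),\qquad g_i(\eps)=d_{[\eps,1]}\,c_i\,d_{[\eps,1]},
   \qquad \gamma(\eps)=\|g_1(\eps)\|_1 . \]

\medskip\noindent{\bf Theorem 1.} {\it For all $a_1,\dots,a_n\in M_m$,}
\[ \lim_{\eps\to0}\ \frac1{\gamma(\eps)}\,
   \Big\|\sum_{i=1}^n a_i\ten g_i(\eps)\Big\|_1\ =\ \|a\|_* . \]

The reason is that, for generic $a$ with $\|a\|_*=1$, the sum
$\sum_ia_i\ten g_i(\eps)$ has exactly the singular values of $g_1(\eps)$
once the two endpoints of the cutoff are suitably rescaled. Rescaling them
costs $O(1)$ in $L_1$, whereas $\gamma(\eps)\to\infty$. Recall that a
$C^*$-algebra is QWEP if it is a quotient of a $C^*$-algebra with Lance's
weak expectation property.

\medskip\noindent{\bf Theorem 2.} {\it $OH$ is completely isometric to a
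subspace of the predual of a von Neumann algebra with QWEP.}\medskip

As in \cite{J}, the embedding leads to the inequality of
Pisier/Shlyakhtenko.

\medskip\noindent{\bf Theorem 3.} {\it For every completely bounded map
$u:B(H)\to OH$ and all $x_1,\dots,x_n\in B(H)$,}
\[ \Big(\sum_{k=1}^n\|u(x_k)\|^2\Big)^{1/2}\ \le\
   25\sqrt{1+\ln n}\ \|u\|_{cb}\,
   \Big\|\sum_{k=1}^nx_k\ten\bar x_k\Big\|_{min}^{1/2}. \]

\medskip\noindent{\bf Theorem 4.} {\it Let $OH_n\subset B(H)$ completely
isometrically. There is a projection $P:B(H)\to OH_n$ with
\[ \frac1{25}\sqrt{\frac n{1+\ln n}}\ \le\ \|P\|_{cb}\ \le\
   5\sqrt{\frac n{1+\ln n}}\ , \]
and every projection onto $OH_n$ satisfies the first inequality.}

\medskip\noindent{\bf Corollary 5.} {\it The factor $25\sqrt{1+\ln n}$ in
Theorem 3 cannot be replaced by a number smaller than
$\frac15\sqrt{1+\ln n}$.}\medskip

The upper bound in Theorem 4, and hence the failure of the `little
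Grothendieck inequality' for operator spaces, will be proved directly,
without the embedding.

Several ingredients have a history. The use of free variables goes back to
\cite{PS,J}, and the splitting into a band and two corners in section 4 is
modelled on \cite[section 5]{J}. The approximate dilation invariance of
$t^{-1}1_{[\eps,1]}(t)\,dt$ is the mechanism behind the embezzling states
of van Dam/Hayden \cite{vDH}. Regev/Vidick \cite{RV} used these states to
remove type III algebras from the proof of the Grothendieck theorem for
operator spaces. The change of density in section 2 is an extremal
argument in the manner of Lewis \cite{L} and of operator scaling \cite{G}.
Lemma \ref{law} is an instance of the principle that an operator-valued
distribution can be computed in a subalgebra preserved by its cumulants,
see \cite{NSS}. Our argument is specific to $OH$. We do not treat general
quotients of $R\oplus C$, the hyperfinite embeddings of \cite{JA,HM}, or
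the characterization of the weak expectation property in \cite{J}.

Section 1 lists the standard facts we use. The change of density is
constructed in section 2 and applied in section 3 to prove Theorems 1 and
2. Theorem 3 is proved in section 4, and Theorem 4 and Corollary 5 in
section 5.

\section{Preliminaries}

We refer to \cite{P,Poh} for operator spaces. The space $OH$ is
homogeneous, i.e. contractions on $OH$ are complete contractions. Its
selfduality says that for $x_1,\dots,x_n\in B(H)$
\begin{equation}\label{cb}
 \text{the map } OH_n\to B(H),\ T_i\mapsto x_i,\ \text{ has cb-norm }
 \|x\|_{oh}.
\end{equation}
For $z_i\in M_m$, the operator $\sum_iz_i\ten\bar z_i$ is the matrix of
$\Phi_z(x)=\sum_iz_ixz_i^*$ on the Hilbert--Schmidt class $S_2^m$. Hence
$\|z\|_{oh}^2=\|\Phi_z:S_2^m\to S_2^m\|$, and
\[ \sum_i\|\beta z_i\alpha\|_2^2
  =\tr\big(\beta^*\beta\,\Phi_z(\alpha\alpha^*)\big)
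  \le\|z\|_{oh}^2\|\alpha\|_4^2\|\beta\|_4^2 . \]
By the Cauchy--Schwarz inequality we get, for $\alpha,\beta,v_i\in M_m$,
\begin{equation}\label{hol}
 \|(\alpha v_i\beta)_i\|_*\ \le\
 \|\alpha\|_4\|\beta\|_4\Big(\sum_i\|v_i\|_2^2\Big)^{1/2}.
\end{equation}

Let $\D\cong L_\infty[0,1]$ be the von Neumann algebra generated by $t$,
and $E:\M\to\D$ the trace preserving conditional expectation. All our
calculations with circular variables come from the free Wick formula. If
each of $y_1,\dots,y_k$ is an element of $\D$ or one of the letters
$c_j,c_j^*$, then
\begin{equation}\label{wick}
 E(c_i\,y_1\cdots y_k)\ =\ \sum_{l:\ y_l=c_i^*}
 \tau(y_1\cdots y_{l-1})\,E(y_{l+1}\cdots y_k),
\end{equation}
and the same holds with $c_i$ and $c_i^*$ exchanged. Indeed, with $\tau$
in place of $E$ this is the moment-cumulant formula \cite{NS}, with the
non-crossing partitions sorted by the partner of the first letter.
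Appending an arbitrary last letter from $\D$ gives \eqref{wick}. In
particular,
\begin{equation}\label{orth}
 \tau\big((fc_ig)(fc_jg)^*\big)=\delta_{ij}\|f\|_2^2\|g\|_2^2
 \qquad(f,g\in\D).
\end{equation}

Theorem 1 uses nothing else. For its consequences we need the following
general results.
\begin{enumerate}
\item[(a)] $\M$ is the free group factor $L({\mathbb F}_\infty)$, and it
has a trace preserving embedding into a tracial ultraproduct of matrix
algebras \cite{VDN,W}.
\item[(b)] $L({\mathbb F}_\infty)$ is QWEP, and QWEP passes to
$\ell_\infty$-products and to biduals \cite{K}.
\item[(c)] The trace class is locally reflexive \cite{EJR}. That is, every
complete contraction from $B(H)$ to a finite dimensional operator space is
a pointwise limit of weak$^*$ continuous complete contractions.
\item[(d)] Wittstock's theorem: a completely bounded map from a subspace
of $B(H)$ to $B(K_1,K_2)$ extends to $B(H)$ with the same cb-norm
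\cite{P}.
\end{enumerate}

\section{A change of density for the operator space $OH$}

A unit vector of $\ell_2^n$ satisfies $\sum_i|a_i|^2=1$. The next lemma is
the matrix version of this identity.

\begin{lemma}\label{dens}
Let $a_1,\dots,a_n\in M_m$ with $a_1$ invertible and $\|a\|_*=1$. There
are positive invertible $\rho,\sigma\in M_m$ of trace one and $w_i\in M_m$
such that $a_i=\rho^{3/4}w_i\sigma^{3/4}$ and
\begin{equation}\label{bal}
 \sum_iw_i\sigma w_i^*\ =\ 1\ =\ \sum_iw_i^*\rho\,w_i .
\end{equation}
\end{lemma}

\begin{proof}[\bf Proof:]
For positive invertible $A,B\in M_m$ let
\[ F(A,B)=\sum_i\tr(A^{-1}a_iB^{-1}a_i^*)+\tfrac12\tr(A^2)
   +\tfrac12\tr(B^2). \]
On a set $\{F\le C\}$ the matrices $A$ and $B$ are bounded. Since $a_1$ is
invertible, the term $i=1$ then bounds $A^{-1}$ and $B^{-1}$. So $F$
attains its minimum. At a minimum the derivatives in $A$ and $B$ vanish,
which means
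\begin{equation}\label{EL}
 \sum_ia_iB^{-1}a_i^*=A^3,\qquad \sum_ia_i^*A^{-1}a_i=B^3 .
\end{equation}
Thus $\nu=\sum_i\|A^{-1/2}a_iB^{-1/2}\|_2^2$ satisfies
$\nu=\tr(A^2)=\tr(B^2)$. We claim that $\nu=1$.

Applying \eqref{hol} with $\alpha=A^{1/2}$ and $\beta=B^{1/2}$ gives
$\|a\|_*\le\nu$. For the converse let $z_i=B^{-1}a_i^*A^{-1}$, so that
$\sum_i\tr(a_iz_i)=\nu$. By \eqref{EL}, $\Phi_z(A)=B$ and
$\Phi_z^*(B)=A$. The map $\Phi_z^*\Phi_z$ preserves positivity and fixes
$A$, so it preserves the set $\{x:0\le x\le A\}$. This set is bounded and
spans $M_m$, hence the powers of $\Phi_z^*\Phi_z$ are bounded. Being
selfadjoint on $S_2^m$, the map is a contraction. Therefore
$\|z\|_{oh}\le1$ and $\nu\le\|a\|_*$, which proves the claim.

Now take $\rho=A^2$, $\sigma=B^2$ and $w_i=A^{-3/2}a_iB^{-3/2}$. Then
\eqref{bal} is \eqref{EL}.
\end{proof}

\section{Weighted circular variables and the embedding of $OH$}

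We write $c=c_1$ and extend functions in $\D$ by $0$ outside $[0,1]$. Let
$\rho\in M_m$ be positive and invertible, of trace one, with spectral
decomposition $\rho=\sum_p\lambda_pe_p$. We define a (non-unital)
$*$-homomorphism
\[ \pi_\rho:\D\to M_m\ten\D,\qquad
   \pi_\rho(f)=\sum_pe_p\ten f(t/\lambda_p). \]
Since $0<\lambda_p\le1$, a change of variables gives
\begin{equation}\label{scale}
 (id\ten\tau)\,\pi_\rho(f)\ =\ \tau(f)\,\rho .
\end{equation}
The following lemma takes the place of the rotation invariance of gaussian
variables.

\begin{lemma}\label{law}
Let $\rho,\sigma,w_i$ be as in Lemma \ref{dens} and
$W=\sum_iw_i\ten c_i$. Then
\[ \|\pi_\rho(d)\,W\,\pi_\sigma(d)\|_1\ =\ \|d\,c\,d\|_1 \]
for every positive $d\in\D$.
\end{lemma}

\begin{proof}[\bf Proof:]
For $k\ge0$ and $f_0,\dots,f_{2k}\in\D$ we consider the `$\rho$-word' $x$
and its lift $\hat x$,
\begin{align*}
 x&=f_0\,c\,f_1\,c^*f_2\cdots c\,f_{2k-1}\,c^*f_{2k},\\
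 \hat x&=\pi_\rho(f_0)\,W\pi_\sigma(f_1)\,W^*\pi_\rho(f_2)\cdots
   W\pi_\sigma(f_{2k-1})\,W^*\pi_\rho(f_{2k}).
\end{align*}
We define $\sigma$-words and their lifts by exchanging $\rho$ with
$\sigma$, $c$ with $c^*$, and $W$ with $W^*$. We prove by induction on $k$
that
\begin{equation}\label{ind}
 (id\ten E)(\hat x)=\pi_\rho(Ex),\qquad (id\ten E)(\hat y)=\pi_\sigma(Ey)
\end{equation}
for all $\rho$-words $x$ and $\sigma$-words $y$. This is trivial for
$k=0$, and by symmetry it suffices to do the induction step for $x$. The
$l$-th occurrence of $c^*$ in $x$ gives a factorization
$x=f_0\,c\,y_l\,c^*x_l$, with a shorter $\sigma$-word $y_l$ and a shorter
$\rho$-word $x_l$. We apply \eqref{wick} to $x$, and to $\hat x$ expanded
into elementary tensors:
\begin{align*}
 Ex&=\sum_{l=1}^k f_0\,\tau(y_l)\,E(x_l),\\
 (id\ten E)(\hat x)&=\sum_{l=1}^k\pi_\rho(f_0)\,
   \Big[\sum_iw_i\,(id\ten\tau)(\hat y_l)\,w_i^*\ten1\Big]\,
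   (id\ten E)(\hat x_l).
\end{align*}
The induction hypothesis and \eqref{scale} give
$(id\ten\tau)(\hat y_l)=\tau(y_l)\sigma$. By \eqref{bal}, the bracket is
therefore the scalar $\tau(y_l)$. The last factor is $\pi_\rho(Ex_l)$, and
\eqref{ind} follows.

As $\tr(\rho)=1$, \eqref{ind} and \eqref{scale} imply
$(\tr\ten\tau)(\hat x)=\tau(x)$. For $Y=\pi_\rho(d)W\pi_\sigma(d)$ and
$g=dcd$ this shows that $(\tr\ten\tau)((YY^*)^k)=\tau((gg^*)^k)$ for all
$k\ge1$. It remains to approximate the square root uniformly by
polynomials vanishing at $0$.
\end{proof}

The only estimates we need concern a single circular variable.

\begin{lemma}\label{est}
\begin{enumerate}
\item[i)] If $J\subset(0,r]$ and $K\subset[s,1]$ are compact intervals,
where $0<r,s\le1$, then $\|d_Jc\,d_K\|_1$ and $\|d_Kc\,d_J\|_1$ are at
most $6(r/s)^{1/4}$.
\item[ii)] $\gamma(\eps)\ge\frac14\lfloor\log_2(1/\eps)\rfloor$.
\end{enumerate}
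\end{lemma}

\begin{proof}[\bf Proof:]
i) By H\"older's inequality and \eqref{orth},
\[ \|d_Jc\,d_K\|_1\le\|d_J^{1/2}\|_2\,\|d_J^{1/2}c\,d_K\|_2
   =\|d_J\|_1\|d_K\|_2\le4r^{1/4}\cdot\sqrt2\,s^{-1/4}. \]
The other product is treated in the same way.

ii) Let $\theta=2^{-l}\ge\eps$ with $l\ge1$, and put
$p=1_{[\theta,2\theta]}(t)$ and $y=pcp$. By \eqref{wick},
$\|y\|_2^2=\theta^2$ and $\|y\|_4^4=2\theta^3$. Since $tp\le2\theta$,
H\"older's inequality gives
\[ (2\theta)^{3/2}\,\|p\,g_1(\eps)\,p\|_1\ \ge\ \|y\|_1\ \ge\
   \frac{\|y\|_2^3}{\|y\|_4^2}\ =\ \frac{\theta^{3/2}}{\sqrt2}. \]
So $\|p\,g_1(\eps)\,p\|_1\ge\frac14$. There are
$\lfloor\log_2(1/\eps)\rfloor$ such projections $p$. They are mutually
orthogonal, and hence $\sum_p\|p\,g_1(\eps)\,p\|_1\le\|g_1(\eps)\|_1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem 1:]
Since $\|g_i(\eps)\|_1=\gamma(\eps)$, the expressions under the limit are
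equicontinuous in $a$. We may therefore assume that $a_1$ is invertible,
and by homogeneity that $\|a\|_*=1$. Let $\rho=\sum_p\lambda_pe_p$,
$\sigma=\sum_q\mu_qe_q'$ and $w_i$ be given by Lemma \ref{dens}, and let
$\delta>0$ be the smallest of the eigenvalues $\lambda_p,\mu_q$. Put
$I=[\eps,1]$. We have $d_I(t/\lambda)=\lambda^{3/4}d_{\lambda I}(t)$ and
$a_i=\rho^{3/4}w_i\sigma^{3/4}$, so that
\[ Y:=\pi_\rho(d_I)\,W\,\pi_\sigma(d_I)\ =\
   \sum_{i,p,q}e_pa_ie_q'\ten d_{\lambda_pI}\,c_i\,d_{\mu_qI}. \]
By Lemma \ref{law}, $\|Y\|_1=\gamma(\eps)$.

It remains to remove the dilations. For $\lambda,\mu\in[\delta,1]$ we have
$d_I-d_{\lambda I}=d_{[\lambda,1]}-d_{[\lambda\eps,\eps]}$, and thus
\[ d_Ic_id_I-d_{\lambda I}c_id_{\mu I}
 =(d_{[\lambda,1]}-d_{[\lambda\eps,\eps]})\,c_i\,d_I
  +d_{\lambda I}\,c_i\,(d_{[\mu,1]}-d_{[\mu\eps,\eps]}). \]
Both $I$ and $\lambda I$ lie in $[\delta\eps,1]$. Lemma \ref{est} i), with
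$(r,s)=(1,\delta)$ or $(r,s)=(\eps,\delta\eps)$, bounds the $L_1$-norm of
each of the four products on the right by $6\delta^{-1/4}$. Hence
\[ \Big\|\sum_ia_i\ten g_i(\eps)-Y\Big\|_1\ \le\
   24\,\delta^{-1/4}m^2\sum_i\|a_i\|_1 . \]
The right hand side does not depend on $\eps$, and
$\gamma(\eps)\to\infty$ by Lemma \ref{est} ii).
\end{proof}

\begin{proof}[\bf Proof of Theorem 2:]
Let $\A=\ell_\infty(\M)$. By (a) and (b), $\A^*$ is the predual of the
QWEP von Neumann algebra $\A^{**}$. We fix a free ultrafilter $\U$ on the
positive integers and define $\phi_i\in\A^*$ by
\[ \phi_i\big((x_k)_k\big)\ =\ \lim_{k,\U}\
   \frac{\tau(g_i(2^{-k})\,x_k)}{\gamma(2^{-k})} . \]
Let $Q:\A\to OH_n$ be given by $Q(x)=\sum_{i\le n}\phi_i(x)T_i$. The
adjoint of $id_{M_m}\ten Q$ sends a tuple $a$ to the functional
$\sum_i\tr(a_i\,\cdot\,)\ten\phi_i$ on
$M_m(\A)=\ell_\infty(M_m\ten\M)$. By Theorem 1 the norm of this
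functional is
\[ \lim_{k,\U}\ \frac1{\gamma(2^{-k})}
   \Big\|\sum_ia_i\ten g_i(2^{-k})\Big\|_1\ =\ \|a\|_* . \]
So the adjoint is isometric, and $id_{M_m}\ten Q$ maps the open unit ball
onto the open unit ball, for every $m$. Now let $z_1,\dots,z_n\in M_l$,
and define $v:OH_n\to M_l$ by $v(T_i)=z_i$. Using \eqref{cb} we obtain
\[ \Big\|\sum_iz_i\ten\phi_i\Big\|_{M_l(\A^*)}
   =\|vQ\|_{cb}=\|v\|_{cb}=\|z\|_{oh}. \]
Thus $T_i\mapsto\phi_i$ extends to a complete isometry from $OH$ into
$\A^*$.
\end{proof}

Pisier \cite{PIII} showed that $OH$ does not embed into the predual of a
semifinite von Neumann algebra. In the proof above we leave the tracial
setting only when taking the limit along $\U$.

\section{The logarithmic `little Grothendieck inequality'}

Complete boundedness enters through the following observation.

\begin{lemma}\label{test}
Let $u:M_m\to OH_n$, $u(x)=\sum_j\tr(y_jx)T_j$, be a complete contraction.
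Then for all $\alpha,\beta,v_1,\dots,v_n\in\M$
\[ \Big\|\sum_jy_j\ten\alpha v_j\beta\Big\|_1\ \le\
   \|\alpha\|_4\|\beta\|_4\Big(\sum_j\|v_j\|_2^2\Big)^{1/2}. \]
\end{lemma}

\begin{proof}[\bf Proof:]
In a tracial ultraproduct, $L_p$-norms are limits of the $L_p$-norms of
bounded representatives. Moreover, both sides of the inequality are
homogeneous of degree one in $\tau$. By (a) we may therefore replace
$(\M,\tau)$ by $(M_k,\tr)$. Let $X\in M_m\ten M_k$ be a contraction. Then
$(u\ten id)(X)=\sum_jT_j\ten z_j$ with $\|z\|_{oh}\le1$, and
\[ (\tr\ten\tr)\Big(\Big(\sum_jy_j\ten\alpha v_j\beta\Big)X\Big)
   =\sum_j\tr(\alpha v_j\beta z_j). \]
The assertion follows from \eqref{hol}.
\end{proof}

\begin{proof}[\bf Proof of Theorem 3:]
Let $\|u\|_{cb}\le1$ and $\|x\|_{oh}\le1$. Projecting orthogonally onto an
$n$-dimensional space which contains the $u(x_k)$, we may assume by
homogeneity that $u$ takes values in $OH_n$. By (c) we may assume that $u$
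is weak$^*$ continuous. Then $u(x_k)$ is the limit of $u(px_kp)$ along the
finite rank projections $p$, so we may assume $B(H)=M_m$. We write $u$ as
in Lemma \ref{test} and put
\[ b_{kj}=\overline{\tr(y_jx_k)},\qquad a_k=\sum_jb_{kj}y_j,\qquad
   h^2=\sum_{k,j}|b_{kj}|^2=\sum_k\|u(x_k)\|^2 . \]
The functional $\tr(a_k\,\cdot\,)$ is the scalar product of $u(\cdot)$
with $u(x_k)$. Hence
\begin{equation}\label{hh}
 h^2=\sum_k\tr(a_kx_k)\le\|a\|_*,\qquad
 \sum_k\|a_k\|_1\le\sum_k\|u(x_k)\|\le\sqrt n\,h .
\end{equation}

We estimate $\|a\|_*$ by means of Theorem 1. Let $R=(en)^2$ and
$\eps=R^{-N}$. We cut $[\eps,1]$ into the intervals
$J_l=[R^{-l},R^{1-l}]$, $1\le l\le N$, and write
\[ S(J,K)=\Big\|\sum_ka_k\ten d_Jc_kd_K\Big\|_1 . \]
Let $\alpha=t^{-1/4}1_{J_l}(t)$, $\beta=t^{-1/4}1_{J_{l'}}(t)$ and
$v_j=\sum_kb_{kj}\,\alpha^2c_k\beta^2$. Then
$\|\alpha\|_4^4=\|\beta\|_4^4=\ln R$, and
$\sum_j\|v_j\|_2^2=h^2(\ln R)^2$ by \eqref{orth}. Lemma \ref{test} gives
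\[ S(J_l,J_{l'})\ \le\ h\,(\ln R)^{3/2}. \]
We use this for the at most $3N$ pairs with $|l-l'|\le1$. The other pairs
are grouped by means of $K_l=J_1\cup\dots\cup J_{l-2}=[R^{2-l},1]$,
$3\le l\le N$. By Lemma \ref{est} i) and \eqref{hh},
\[ S(J_l,K_l)+S(K_l,J_l)\ \le\ 12\,R^{-1/4}\sqrt n\,h\ \le\ 8h . \]
Altogether, $\|\sum_ka_k\ten g_k(\eps)\|_1\le Nh\,(3(\ln R)^{3/2}+8)$. On
the other hand, Lemma \ref{est} ii) shows that
$\gamma(\eps)\ge\frac13N\ln R$ for large $N$. We let $N\to\infty$ and
recall that $\ln R=2(1+\ln n)$:
\[ h^2\ \le\ \|a\|_*\ \le\ h\Big(9\sqrt{\ln R}+\frac{24}{\ln R}\Big)
   \ \le\ 25\,h\sqrt{1+\ln n}. \qedhere \]
\end{proof}

\section{Averages of projections onto $OH_n$}

For each block size $16^j\le n$ we construct a projection of cb-norm
$O(\sqrt n)$. These projections are almost orthogonal, so averaging them
gains the square root of their number. Only \eqref{cb} and (d) are used in
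the construction.

\begin{proof}[\bf Proof of Theorem 4:]
Let $L=1+\lfloor\log_{16}n\rfloor$ and $0\le j<L$. We partition
$\{1,\dots,n\}$ into at most $2n\,16^{-j}$ blocks $I$ with $|I|\le16^j$.
Consider the map from $OH_n$ to the row space
$\operatorname{span}\{e_{1i}:i\in I\}$ which sends $T_i$ to $e_{1i}$ for
$i\in I$ and to $0$ otherwise. By \eqref{cb} its cb-norm is
$|I|^{1/4}\le2^j$. By (d) it has an extension
$x\mapsto\sum_{i\in I}\psi_i^j(x)e_{1i}$ to $B(H)$ with the same cb-norm.
Doing this for all $j$ and all blocks, we obtain functionals with
$\psi_i^j(T_l)=\delta_{il}$. Hence
\[ P(x)\ =\ \frac1L\sum_{j=0}^{L-1}\sum_{i=1}^n\psi_i^j(x)\,T_i \]
is a projection onto $OH_n$.

Let $X\in M_m(B(H))$ be a contraction and $z_{ij}=(id\ten\psi_i^j)(X)$.
For every block $I$ of the $j$-th partition we have
$\|\sum_{i\in I}z_{ij}z_{ij}^*\|\le4^j$, and in particular
$\|z_{ij}\|^2\le4^j$. Consequently
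\[ \Big\|\sum_{i=1}^nz_{ij}z_{ij}^*\Big\|\le2n\,4^{-j},\qquad
   \Big\|\sum_{i=1}^nz_{ij}^*z_{ij}\Big\|\le n\,4^j . \]
For $j\ge k$ we view $\sum_i(z_{ij}\ten1)(1\ten\bar z_{ik})$ as a row
times a column and get
\[ \Big\|\sum_iz_{ij}\ten\bar z_{ik}\Big\|\le
   \Big\|\sum_iz_{ij}z_{ij}^*\Big\|^{1/2}
   \Big\|\sum_iz_{ik}^*z_{ik}\Big\|^{1/2}\le\sqrt2\,n\,2^{-|j-k|}. \]
The left hand side is symmetric in $j$ and $k$, so the final bound holds
for all $j,k$. Therefore
\[ \|(id\ten P)(X)\|^2
   =\frac1{L^2}\Big\|\sum_{j,k}\sum_iz_{ij}\ten\bar z_{ik}\Big\|
   \le\frac{\sqrt2\,n}{L^2}\sum_{j,k}2^{-|j-k|}
   \le\frac{3\sqrt2\,n}{L}. \]
Since $1+\ln n\le4L$ and $12\sqrt2\le25$, this is the upper bound.

For the lower bound let $P$ be any projection onto $OH_n$. By \eqref{cb},
$\|(T_1,\dots,T_n)\|_{oh}=1$. Theorem 3 with $u=P$ and $x_k=T_k$ gives
$\sqrt n\le25\sqrt{1+\ln n}\,\|P\|_{cb}$.
\end{proof}

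\begin{proof}[\bf Proof of Corollary 5:]
Suppose that Theorem 3 holds with a factor $C_n$. We apply it to $x_k=T_k$
and to the projection $P$ just constructed. This yields
$\sqrt n\le5C_n\sqrt{n/(1+\ln n)}$.
\end{proof}

\end{document}
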